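\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Qb}{\overline Q}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\CM}{C^{\{M\}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
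\newtheorem{claim}{Claim}

\title[Moving controls for equations of Sobolev-Galpern type]{On the geometry of moving controls for equations of Sobolev-Galpern type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the moving control regions for pseudo-parabolic equations in a bounded domain of $\R^N$, including the Barenblatt-Zheltov-Kochina and linearized Benjamin-Bona-Mahony equations. When the coefficients are quasi-analytic in time, controllability holds if and only if almost every point is controlled for a uniformly positive time. This criterion is false in every non-quasi-analytic class. For arbitrary bounded coefficients we identify a topological condition on an open region which is necessary and sufficient for some compact part of it to control all these equations at once. In particular, three of the five geometric hypotheses of Chaves-Silva and Souza can be dropped.
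\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and a bounded connected open set $\Om\subset\R^N$, $N\ge1$, with $C^\infty$ boundary and outer unit normal $\nu$. Write $Q=\Om\times(0,T)$, $\Sigma=\partial\Om\times(0,T)$ and $\cD=H^2(\Om)\cap H^1_0(\Om)$. All functions are real. Subsets of $\Ob$, $[0,T]$ and $\Qb$ are called open when they are open in the relative topology.

We study the equations of Sobolev-Galpern type
\begin{equation}\label{eq:main}
\left|\begin{array}{lcl}
y_t-\Delta y_t+\cM(t)y=\chi v&\mbox{in}&Q,\\
y=0&\mbox{on}&\Sigma,\\
y(\cdot,0)=y_0&\mbox{in}&\Om,
\end{array}\right.
\end{equation}
where $\chi\in L^\infty(Q)$ describes the control region and
\[
\cM(t)y=\sum_{i,j=1}^Nd_{ij}\,\partial_{ij}y+a\cdot\nabla y+cy,\qquad d_{ij},\,a_i,\,c\in L^\infty(Q).
\]
No sign or ellipticity is required of $d=(d_{ij})$. The two model cases are the Barenblatt-Zheltov-Kochina equation
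\begin{equation}\label{eq:BZK}
y_t-\Delta y_t-\Delta y=\chi v
\end{equation}
and the linearized Benjamin-Bona-Mahony equation
\begin{equation}\label{eq:BBM}
y_t-\Delta y_t+\diver(A(x,t)y)=\chi v,\qquad A,\ \diver A\ \mbox{bounded}.
\end{equation}
The question is the following \emph{exact controllability problem}:
\begin{quote}\it
for which $\chi$ can any $y_0\in\cD$ be steered to any $y_1\in\cD$ at time $T$ by a control $v\in L^2(Q)$?
\end{quote}
The free evolution is reversible, so this is equivalent to null controllability, which is the case $y_1=0$.

In one space dimension, Micu \cite{Micu} showed that a localized control at rest is not enough for \eqref{eq:BBM}. Controls moving on the circle were then used by Rosier and Zhang \cite{RZ} for the Benjamin-Bona-Mahony equation, and by Tao, Gao and Yao \cite{TGY} for \eqref{eq:BZK}. The work closest to ours is that of Chaves-Silva and Souza \cite{CS}, who treat \eqref{eq:BZK} and \eqref{eq:BBM} in any dimension. They exclude fixed localized controls. They also prove null controllability from the region $X(\om,t,0)$, where $X$ is the flow of a vector field, $\om_0$ is a smooth bounded domain and $\overline\om_0\subset\om$. Their hypotheses \cite[Assumption 1.3]{CS}, which come from \cite{CSRZ}, are five:
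\begin{itemize}
\item[(H1)] some smooth curve satisfies $\Gamma(t)\in X(\om_0,t,0)\cap\Om$ for all $t\in[0,T]$;
\item[(H2)] $\Ob\subset\bigcup_{t\in[0,T]}X(\om_0,t,0)$;
\item[(H3)] $\Om\setminus\overline{X(\om_0,t,0)}$ is nonempty and connected for $t$ outside an interval $(t_1,t_2)$;
\item[(H4)] this set has exactly two components for $t\in(t_1,t_2)$;
\item[(H5)] every continuous curve $[0,T]\to\Om$ lies in $X(\om_0,t,0)$ at some time $t$.
\end{itemize}
Thus the control has to cross the domain like a wall. A small ball travelling inside a large one is not allowed when $N\ge2$, however thoroughly it explores it.

The natural candidate for a sharp hypothesis is much weaker.

\begin{assumption}[Sweeping]\label{as:S}
The function $\Theta(x)=\int_0^T\chi(x,t)^2\,dt$ satisfies $\essinf_\Om\Theta>0$.
\end{assumption}

Wang, Zhang and Zuazua \cite{WZZ} proved that this condition characterizes observability for heat equations with analytic memory. It also appears in \cite{CGN} for the constant-coefficient Benjamin-Bona-Mahony equation on the circle with a smooth control translating at constant speed, and in \cite{Sim} for nonlocal transport in $\R^N$. In those problems the coefficients are constant or analytic in time. We shall see that a restriction of this kind cannot be avoided.

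Our first negative result extends \cite[Theorems 1.1 and 1.2]{CS}.

\begin{theorem}\label{th:neg1}
If Assumption \ref{as:S} fails, then \eqref{eq:main} is not null controllable, whatever the bounded coefficients $d,a,c$.
\end{theorem}

The second one involves a new condition.

\begin{definition}
A \emph{box} is a product $U\times I$ of nonempty connected open sets $U\subset\Ob$ and $I\subset[0,T]$. The set $U$ is its \emph{base}.
\end{definition}

\begin{assumption}[Linking]\label{as:L}
The set $\cO\subset\Qb$ is open, and every family of pairwise disjoint boxes that covers $\cO$ contains a box with base $\Ob$.
\end{assumption}

This holds, for instance, if $\cO$ is connected and projects onto $\Ob$. It fails for
\begin{equation}\label{eq:example}
\cO=\big(\om_1\times[0,T/2)\big)\cup\big(\om_2\times(T/2,T]\big)
\end{equation}
whenever $\om_1,\om_2$ are proper open subsets of $\Ob$, even if $\om_1\cup\om_2=\Ob$.

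To measure regularity in time, let $M_k=k!\,m_k$, where $1=m_0\le m_1\le\dots$ and $m_k^2\le m_{k-1}m_{k+1}$. For a Banach space $Y$, let $\CM(Y)$ be the set of smooth $f:[0,T]\to Y$ such that $\|f^{(k)}(t)\|_Y\le C^{k+1}M_k$ for some $C$ and all $k,t$. The sequence $M$ is \emph{quasi-analytic} if $\sum_kM_k/M_{k+1}=\infty$. The choice $M_k=k!$ gives the analytic functions, and $M_k=k!^s$ with $s>1$ gives the Gevrey classes, which are not quasi-analytic.

\begin{theorem}\label{th:neg2}
Let $\cO\subset\Qb$ be an open set that violates Assumption \ref{as:L}, let $\cK\subset\cO$ be compact, and let $M$ be non-quasi-analytic. There is a vector field $A\in C^\infty(\Qb)^N\cap\CM(C^1(\Ob)^N)$ such that, for every $\chi$ vanishing outside $\cK$, equation \eqref{eq:BBM} is neither null controllable nor approximately controllable.
\end{theorem}

The two positive results show that there is no other obstruction.

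\begin{theorem}\label{th:pos1}
Suppose that Assumption \ref{as:S} holds and that $d_{ij},a_i,c\in\CM(L^\infty(\Om))$ with $M$ quasi-analytic. Then \eqref{eq:main} is exactly controllable.
\end{theorem}

\begin{theorem}\label{th:pos2}
Suppose that $\cO$ satisfies Assumption \ref{as:L}. There are a compact set $\cK\subset\cO$ and a constant $C$, depending only on $\Om$, $T$ and $\cO$, with the following property. For every $\chi$ with $|\chi|\ge1$ on $\cK$, all bounded coefficients $d,a,c$ and all $y_0,y_1\in\cD$, some control steers \eqref{eq:main} from $y_0$ to $y_1$ and satisfies
\[
\|v\|_{L^2(Q)}\le e^{CR}\big(\|y_0\|_{H^2}+\|y_1\|_{H^2}\big),\qquad R:=1+\|d\|_\infty^2+\|a\|_\infty+\|c\|_\infty .
\]
\end{theorem}

Together, the four theorems give the following characterizations.

\begin{corollary}\label{cor:iff}
\begin{itemize}
\item[(a)] Equation \eqref{eq:BZK}, and more generally \eqref{eq:main} with coefficients quasi-analytic in time, is null controllable if and only if Assumption \ref{as:S} holds.
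\item[(b)] If Assumption \ref{as:S} holds, then \eqref{eq:BBM} is null controllable for an open dense set of $A\in C^1(\Qb)^N$.
\item[(c)] Assumption \ref{as:S} implies null controllability for all coefficients in $\CM(L^\infty(\Om))$ if and only if $M$ is quasi-analytic.
\item[(d)] For an open set $\cO\subset\Qb$ the following are equivalent:
\begin{itemize}
\item[(i)] $\cO$ satisfies Assumption \ref{as:L};
\item[(ii)] for some $\chi\in C^\infty(\Qb)$ with $\supp\chi\subset\cO$, \eqref{eq:main} is exactly controllable for all bounded $d,a,c$;
\item[(iii)] for some $\chi\in L^\infty(Q)$ with $\supp\chi\subset\cO$, \eqref{eq:BBM} is null controllable for all $A\in C^\infty(\Qb)^N$.
\end{itemize}
\end{itemize}
\end{corollary}

In the setting of \cite[Theorems 1.5 and 1.6]{CS} they yield the following.

\begin{corollary}\label{cor:flow}
Let $\chi$ be the indicator function of $\cO=\{(x,t)\in\Qb:x\in X(\om_0,t,0)\}$. Under {\rm(H2)} alone, \eqref{eq:BZK} is exactly controllable. Under {\rm(H1)} and {\rm(H2)}, so is \eqref{eq:main} for all bounded coefficients, and in particular \eqref{eq:BBM}.
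\end{corollary}

\begin{remark}
The necessity of Assumption \ref{as:L} is proved for controls supported in a compact part of $\cO$, a margin analogous to the requirement $\overline\om_0\subset\om$ in \cite{CS}. Some margin is needed. Indeed, removing from $\Qb$ a hyperplane $\{x_1=\mathrm{const}\}$ that meets $\Om$ leaves a set of full measure which violates Assumption \ref{as:L}. We do not classify such borderline regions, in which boxes touch without overlapping, when the control may act up to their edges. We also make no claim that the bound on $v$ in Theorem \ref{th:pos2} is optimal.
\end{remark}

The main novelty lies in Theorems \ref{th:neg2} and \ref{th:pos2}. Theorem \ref{th:pos1} uses regularity in time at each fixed $x$, an idea found in \cite{WZZ}, but needs no compactness-uniqueness argument for the equation. For Theorem \ref{th:pos2} we abandon the moving Carleman weights of \cite{CSRZ,CS}. We combine instead a time-independent elliptic Carleman inequality with Gronwall's lemma. The outcome is a quantitative, multidimensional form of Yamamoto's theorem \cite{Yam}, by which a solution on an interval vanishes if its initial value and its lateral Cauchy data do; see also \cite{ZZ} for time-independent potentials. Absorbing a Volterra term by means of a Carleman inequality goes back to Bukhgeim and Klibanov \cite{BK}, and our propagation of smallness follows the pattern of Lebeau and Robbiano \cite{LR}. For Theorem \ref{th:neg2} we construct the solution first and read off the coefficient afterwards, as in classical non-uniqueness examples such as \cite{Plis}. The difficulty there is to cross the critical points of the solution.

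\section{Negative Controllability Results}\label{sec:neg}

We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and scalar product of $L^2(\Om)$, and by $L=I-\Delta$ the isomorphism $\cD\to L^2(\Om)$. With $z=Ly$, equation \eqref{eq:main} becomes
\[
z_t+B(t)z=\chi v,\qquad B(t)=\cM(t)L^{-1}.
\]
The operators $B(t)$ are bounded on $L^2(\Om)$, with norm at most $CR$, and strongly measurable in $t$. Hence \eqref{eq:main} has a unique solution $y\in H^1(0,T;\cD)$, and it can be solved in both time directions. The adjoint equation is $\psi_t=B(t)^*\psi$ in $L^2(\Om)$, that is,
\begin{equation}\label{eq:adj}
(\psi_t,Lw)=(\psi,\cM(t)w)\qquad\forall w\in\cD .
\end{equation}
Its solutions satisfy
\begin{equation}\label{eq:group}
\|\psi_t(t)\|\le CR\|\psi(t)\|,\qquad\|\psi(t)\|\le e^{CR}\|\psi(s)\|\qquad(s,t\in[0,T]),
\end{equation}
and
\begin{equation}\label{eq:dual}
(z(T),\psi(T))-(z(0),\psi(0))=\iint_Q\chi v\psi\,dx\,dt .
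\end{equation}
By \eqref{eq:dual} and the closed range theorem, null controllability is equivalent to the observability inequality
\begin{equation}\label{eq:obs}
\|\psi(0)\|\le C_{\rm obs}\|\chi\psi\|_{L^2(Q)}\qquad\mbox{for all solutions of \eqref{eq:adj}},
\end{equation}
and there is then a null control with $\|v\|_{L^2(Q)}\le C_{\rm obs}\|Ly_0\|$. To reach $y_1$, one subtracts the free solution that equals $y_1$ at time $T$.

\subsection{Controls that do not sweep the domain}

\begin{proof}[Proof of Theorem \ref{th:neg1}]
Fix $\eps>0$. The set $E=\{x\in\Om:\Theta(x)\le\eps\}$ has positive measure. Let $\psi_n$ solve \eqref{eq:adj} with
\[
\psi_n(x,0)=1_E(x)\operatorname{sign}\sin(nx_1).
\]
Then $\|\psi_n(0)\|^2=|E|$, and $\psi_n(t)\rightharpoonup0$ in $L^2(\Om)$ for every $t$. In this proof $C$ may depend on the coefficients, but not on $\eps$, $E$ or $n$.

\begin{claim}\label{cl:loc}
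$\sup_t\|\psi_n(t)\|_{L^2(\Om\setminus E)}\to0$ as $n\to\infty$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:loc}]
The operator $L^{-1}$ is bounded from $L^{4/3}(\Om)$ to $W^{2,4/3}(\Om)$, see \cite[Theorem 9.15 and Lemma 9.17]{GT}. So $B(t)^*$ is uniformly bounded on $L^4(\Om)$, and Picard iteration gives $\|\psi_n(t)\|_{L^4}\le C$.

For $\rho\in C^\infty(\Ob)$ we have $L^{-1}\rho-\rho L^{-1}=L^{-1}[\Delta,\rho]L^{-1}$, whence
\[
[B(t),\rho]=B(t)[\Delta,\rho]L^{-1}+[\cM(t),\rho]L^{-1}.
\]
The commutators on the right are first-order operators with bounded coefficients. Therefore $[B(t),\rho]$ is compact on $L^2(\Om)$ for almost every $t$, and bounded uniformly in $t$. By dominated convergence, $[B,\rho]^*\psi_n\to0$ in $L^1(0,T;L^2(\Om))$. Since $(\rho\psi_n)_t=B^*(\rho\psi_n)+[B,\rho]^*\psi_n$, it follows that
\[
\limsup_n\,\sup_t\|\rho\psi_n(t)\|\le C\|\rho1_E\|.
\]
Consequently
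\[
\limsup_n\,\sup_t\|\psi_n(t)\|_{L^2(\Om\setminus E)}\le C\|\rho1_E\|+C\|\rho-1_{\Om\setminus E}\|_{L^4},
\]
and we let $\rho\to1_{\Om\setminus E}$ in $L^4(\Om)$.
\end{proof}

Set $\Psi_n(x)=|\psi_n(x,0)|+\int_0^T|\partial_t\psi_n(x,t)|\,dt$. Then $|\psi_n|\le\Psi_n$ almost everywhere in $Q$, and $\|\Psi_n\|^2\le C|E|$ by \eqref{eq:group}. Using Claim \ref{cl:loc}, we get
\[
\limsup_n\|\chi\psi_n\|^2_{L^2(Q)}\le\limsup_n\int_E\Theta\,\Psi_n^2\,dx\le C\eps|E|.
\]
Thus \eqref{eq:obs} would imply $1\le CC_{\rm obs}^2\,\eps$ for every $\eps>0$, which is absurd.
\end{proof}

\subsection{Benjamin-Bona-Mahony with unlinked controls}

For \eqref{eq:BBM} with smooth $A$, a smooth function $\psi$ solves \eqref{eq:adj} as soon as
\begin{equation}\label{eq:adjBBM}
\left|\begin{array}{ll}
L\psi_t+A\cdot\nabla\psi=0&\mbox{for }x\in\Om,\\
\psi=0&\mbox{for }x\in\partial\Om.
\end{array}\right.
\end{equation}

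We fix $f\in C^\infty(\Ob)$ that vanishes on $\partial\Om$ and has finitely many critical points in $\Ob$. To obtain one, start from $f_0=L^{-1}1$, whose gradient does not vanish on $\partial\Om$ by Hopf's lemma. Take $f=f_0-\rho(x)\,e\cdot x$, where $\rho\in C_0^\infty(\Om)$ equals $1$ near the critical set of $f_0$ and $e$ is a small regular value of $\nabla f_0$.

The function $f$ is a stationary solution of \eqref{eq:adjBBM} for $A=0$. The next result shows that a local drift can erase it from any proper compact set and then restore it, leaving no trace elsewhere.

\begin{proposition}\label{pr:erase}
Let $U\subsetneq\Ob$ be open, $F\subset U$ compact, $I\subset\R$ an open interval and $J\subset I$ a compact interval. Let $M$ be non-quasi-analytic. There is a smooth solution $(\psi,A)$ of \eqref{eq:adjBBM} on $\Ob\times\R$ such that $\psi=0$ on $F\times J$, the functions $\psi-f$ and $A$ have compact support in $U\times I$, and the restriction of $A$ to $[0,T]$ belongs to $\CM(C^1(\Ob)^N)$.
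\end{proposition}

\begin{proof}
Choose $\vartheta\in C^\infty(\Ob)$ equal to $1$ on $F$, with compact support $S_0\subset U$. Choose $\sigma\in C^\infty(\Ob)$, with compact support $S\subset U$, equal to $1$ near $S_0$ and near the critical points of $f$ that lie in $U$. The compact set $S_1=\supp\nabla\sigma$ contains no critical point of $f$, so
\begin{equation}\label{eq:collar}
S_1\cap S_0=\emptyset,\qquad|\nabla f|\ge c_0>0\quad\mbox{on }S_1 .
\end{equation}
Let $\mathcal H$ be the space of functions in $C^\infty(\Ob)$ that vanish on $\partial\Om$ and are supported in $S$. We call $g,\tilde g\in f+\mathcal H$ \emph{adjacent} if
\[
\nabla\big((1-s)g+s\tilde g\big)\ne0\quad\mbox{on }\supp L(\tilde g-g),\qquad\mbox{for all }s\in[0,1].
\]
This relation is symmetric. We write $g\sim\tilde g$ if $g$ and $\tilde g$ are joined by a finite chain of adjacent functions.

\begin{claim}\label{cl:h}
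For every $p\in S_0$ there is $h\in\mathcal H$ with $\supp Lh\subset S_1$ and $\nabla h(p)\ne0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:h}]
Since $S\ne\Ob$, there is a ball $B_0$ whose closure lies in $\Om\setminus S$. For $\beta\in C_0^\infty(B_0)$, the function $h=\sigma L^{-1}\beta$ belongs to $\mathcal H$, and $Lh=-[\Delta,\sigma]L^{-1}\beta$ is supported in $S_1$. As $\sigma=1$ near $p$, it remains to find $\beta$ with $\nabla L^{-1}\beta(p)\neq0$.

If $p\in\partial\Om$, any nonzero $\beta\ge0$ will do, by Hopf's lemma. The same choice works if $N=1$, because on each side of $B_0$ the function $L^{-1}\beta$ is a positive multiple of the hyperbolic sine of the distance to the corresponding endpoint of $\Om$. Finally, let $N\ge2$ and $p\in\Om$, and let $\mathcal G$ be the Dirichlet Green function of $L$. The function $\xi\mapsto\partial_{x_1}\mathcal G(p,\xi)$ is annihilated by $L$, hence analytic, in the connected set $\Om\setminus\{p\}$. It is unbounded near $p$, so it cannot vanish identically on $B_0$. Hence $\partial_1L^{-1}\beta(p)=\int\partial_{x_1}\mathcal G(p,\xi)\beta(\xi)\,d\xi\ne0$ for some $\beta$.
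\end{proof}

\begin{claim}\label{cl:chain}
$f\sim(1-\vartheta)f$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:chain}]
Put $g_s=(1-s\vartheta)f$. Since $[0,1]$ is connected, it is enough to prove that, for each $s\in[0,1]$, we have $g_{s+\eps}\sim g_s$ when $|\eps|$ is small.

For $p\in S_0$, a suitable small multiple $h$ of the function in Claim \ref{cl:h} satisfies $|\nabla h|<c_0$ on $S_1$ and $\nabla(g_s+h)(p)\ne0$. By compactness, there are open sets $V_1,\dots,V_n\subset\Ob$ covering $S_0$ and functions $h_1,\dots,h_n\in\mathcal H$ such that
\begin{equation}\label{eq:hk}
\supp Lh_k\subset S_1,\qquad|\nabla h_k|<c_0\ \mbox{ on }S_1,\qquad\nabla(g_s+h_k)\ne0\ \mbox{ on }\overline V_k .
\end{equation}
Take smooth functions $\rho_k$ supported in $V_k$ with $\sum\rho_k=1$ on $S_0$, and set
\[
G_k=g_s-\eps\sum_{j=1}^k\rho_j\vartheta f,\qquad k=0,\dots,n .
\]
Then $G_0=g_s$ and $G_n=g_{s+\eps}$. We check that consecutive terms of
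\[
G_{k-1},\qquad G_{k-1}+h_k,\qquad G_k+h_k,\qquad G_k
\]
are adjacent. For the first and last pairs, $L$ of the difference is supported in $S_1$. Near $S_1$ every $G_j$ equals $f$, and $|\nabla(f+rh_k)|>0$ on $S_1$ for $r\in[0,1]$, by \eqref{eq:collar} and \eqref{eq:hk}. For the middle pair, the difference is supported in $V_k$, and the whole segment is within $O(|\eps|)$ of $g_s+h_k$ in $C^1(\Ob)$. By \eqref{eq:hk}, the gradients do not vanish on $\overline V_k$ when $|\eps|$ is small.
\end{proof}

We now turn chains into solutions. Let $g$ and $g+h$ be adjacent, and let $I'\subset\R$ be a compact interval of positive length. Since $M$ is not quasi-analytic, there is a smooth $\varsigma:\R\to[0,1]$, equal to $0$ before $I'$ and to $1$ after $I'$, with $\varsigma,\varsigma'\in\CM(\R)$: take the primitive of a normalized nonnegative bump function given by \cite[Theorem 1.3.5]{Hor}. Let $\zeta\in C^\infty(\Ob)$ be nonnegative, with zero set $\supp Lh$. Define
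\begin{equation}\label{eq:move}
\psi=g+\varsigma(t)h,\qquad q=|\nabla\psi|^2+\zeta,\qquad A=-\varsigma'(t)\,\frac{Lh}{q}\,\nabla\psi .
\end{equation}
By adjacency, $q>0$ on $\Ob\times\R$. So $A$ is smooth, supported in $S\times I'$, and $A\cdot\nabla\psi=-\varsigma'Lh=-L\psi_t$.

To check the regularity of $A$ in time, note that log-convexity gives
\begin{equation}\label{eq:binom}
\binom kjM_jM_{k-j}=k!\,m_jm_{k-j}\le M_k .
\end{equation}
By Leibniz' rule, $\CM(C^1(\Ob))$ is therefore an algebra, and it contains $q$. It also contains $r=1/q$. Indeed, $r^{(k)}=-r\sum_{j=1}^k\binom kjq^{(j)}r^{(k-j)}$, and induction using \eqref{eq:binom} gives $\|r^{(k)}\|_{C^1}\le H^kM_k\sup_t\|r\|_{C^1}$ for $H$ large. Hence $A\in\CM(C^1(\Ob)^N)$.

To conclude, we run through the chain of Claim \ref{cl:chain} by finitely many moves \eqref{eq:move}, performed on successive disjoint subintervals of $I$ that precede $J$. We keep $\psi=(1-\vartheta)f$ and $A=0$ during $J$. We then run through the chain backwards on subintervals of $I$ that follow $J$.
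\end{proof}

\begin{proof}[Proof of Theorem \ref{th:neg2}]
The set $\cO$ is covered by pairwise disjoint boxes with bases different from $\Ob$. Finitely many of them, say $U_j\times I_j$, cover $\cK$. As they are open and disjoint, each $\cK\cap(U_j\times I_j)$ is compact. It thus lies in $F_j\times J_j$ for some compact set $F_j\subset U_j$ and compact interval $J_j\subset I_j$. Write $I_j=\tilde I_j\cap[0,T]$ with $\tilde I_j$ an open interval of $\R$, and let $(\psi_j,A_j)$ be given by Proposition \ref{pr:erase} for $U_j,F_j,\tilde I_j,J_j$. On $\Qb$ put
\[
\psi=f+\sum_j(\psi_j-f),\qquad A=\sum_jA_j .
\]
The pair $(\psi,A)$ equals $(\psi_j,A_j)$ on $U_j\times I_j$, and equals $(f,0)$ outside a compact subset of the union of these boxes. Hence it solves \eqref{eq:adjBBM}, and $\psi=0$ on $\cK$.

The supports of the functions $\psi_j(\cdot,0)-f$ are finitely many pairwise disjoint, proper, compact subsets of the connected set $\Ob$, so they do not cover it. Thus $\psi(\cdot,0)=f$ on a nonempty open set, and $\psi(0)\neq0$. Take $y_0=L^{-1}\psi(0)$. If $\chi$ vanishes outside $\cK$, then \eqref{eq:dual} gives
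\[
(y(T),L\psi(T))=\|\psi(0)\|^2>0\qquad\mbox{for every control }v .
\]
So $y(T)$ stays at a positive distance from $0$, even in $L^2(\Om)$.
\end{proof}

\section{Positive Controllability Results}\label{sec:pos}

We call a solution of \eqref{eq:adj} \emph{normalized} if $\max_t\|\psi(t)\|=1$. By \eqref{eq:group}, such a solution satisfies
\begin{equation}\label{eq:low}
\|\psi(t)\|\ge e^{-CR}\qquad\forall t\in[0,T].
\end{equation}
To prove \eqref{eq:obs}, it suffices to bound $\|\chi\psi\|_{L^2(Q)}$ from below for normalized solutions.

Theorem \ref{th:pos2} will rest on two elliptic Carleman inequalities. In both, $\om\subset\Ob$ is open and $\eta\in C^\infty(\Ob)$ satisfies
\begin{equation}\label{eq:eta}
\nabla\eta\ne0\ \mbox{ on }\Ob\setminus\om,\qquad\partial_\nu\eta\le0\ \mbox{ on }\partial\Om .
\end{equation}

\begin{lemma}\label{lem:C1}
There are $\lambda,C>0$ and $\tau_0\ge1$ such that, with $\phi=e^{\lambda\eta}$,
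\[
\tau^3\|e^{\tau\phi}u\|^2\le C\big(\|e^{\tau\phi}Lu\|^2+\tau^3\|e^{\tau\phi}u\|^2_{L^2(\om)}\big)\qquad\forall u\in\cD,\ \forall\tau\ge\tau_0 .
\]
\end{lemma}

\begin{lemma}\label{lem:C2}
Let $\phi$ and $\tau_0$ be as above. There is $C>0$ such that, if $u,F_\alpha\in L^2(\Om)$ satisfy
\[
(u,Lw)=\sum_{|\alpha|\le2}(F_\alpha,\partial^\alpha w)\qquad\forall w\in\cD,
\]
then for all $\tau\ge\tau_0$
\[
\|e^{\tau\phi}u\|\le C\Big(\sum_{|\alpha|\le2}\tau^{|\alpha|-3/2}\|e^{\tau\phi}F_\alpha\|+\|e^{\tau\phi}u\|_{L^2(\om)}\Big).
\]
\end{lemma}

The first inequality is classical, see \cite{FI,CSRZ} and \cite[Lemma 3.3]{CS}. The second follows by duality and is in the spirit of \cite{IP} and \cite[Lemma 3.4]{CS}, which treat sources in $H^{-1}$. Both are proved in the appendices.

\subsection{Barenblatt-Zheltov-Kochina and quasi-analytic coefficients}

\begin{proof}[Proof of Theorem \ref{th:pos1}]
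Let $\psi$ be normalized. By hypothesis, $\|B^{(k)}(t)\|\le C_1^{k+1}M_k$ in operator norm. With $H=2C_1$, we claim that for all $k\geq0$ and $t\in[0,T]$
\begin{equation}\label{eq:der}
\|\psi^{(k)}(t)\|\le H^kM_k,\qquad\|\psi^{(k+1)}(t)\|\le H^{k+1}M_k .
\end{equation}
Indeed, if the first bound holds up to order $k$, then Leibniz' rule and \eqref{eq:binom} give
\[
\|\psi^{(k+1)}(t)\|\le\sum_{j=0}^k\binom kjC_1^{j+1}M_jH^{k-j}M_{k-j}\le C_1H^kM_k\sum_{j\ge0}2^{-j}=H^{k+1}M_k ,
\]
and $M_k\le M_{k+1}$.

Since $\psi\in H^k(0,T;L^2(\Om))=L^2(\Om;H^k(0,T))$ for all $k$, the function $\psi(x,\cdot)$ is smooth for almost every $x$. Set
\[
W(x)=\sum_{k\ge0}\frac{\max_t|\partial_t^k\psi(x,t)|}{(2H)^kM_k}.
\]
Bounding each maximum by $|\partial_t^k\psi(x,0)|+\int_0^T|\partial_t^{k+1}\psi(x,t)|\,dt$ and using \eqref{eq:der}, we find $\|W\|\le2(1+HT)$. Wherever $0<W(x)<\infty$, the function $\psi(x,\cdot)/W(x)$ belongs to
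\[
\mathcal F=\{g\in C^\infty([0,T]):|g^{(k)}|\le(2H)^kM_k\ \mbox{ for all }k\},
\]
and this set is compact in $C([0,T])$ by the Arzel\`a-Ascoli theorem. Moreover, for almost every $x$, $\chi(x,\cdot)^2$ belongs to the weak-$*$ compact set
\[
\mathcal W=\Big\{w\in L^\infty(0,T):0\le w\le\|\chi\|_\infty^2,\ \int_0^Tw\,dt\ge\essinf_\Om\Theta\Big\}.
\]

\begin{claim}\label{cl:qa}
For every $\eps>0$ there is $C_\eps$ such that $\int_0^Tg^2\,dt\le\eps+C_\eps\int_0^Twg^2\,dt$ for all $g\in\mathcal F$ and $w\in\mathcal W$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:qa}]
Otherwise compactness yields $g\in\mathcal F$ and $w\in\mathcal W$ with $\int g^2\ge\eps$ and $\int wg^2=0$. By Assumption \ref{as:S}, $w\ne0$, so $g$ has infinitely many zeros. All its derivatives vanish at an accumulation point of them. As $M$ is quasi-analytic, the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{Hor} forces $g=0$, a contradiction.
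\end{proof}

Apply the claim at almost every $x$, multiply by $W(x)^2$ and integrate. With \eqref{eq:low}, this gives
\[
Te^{-2CR}\le\|\psi\|^2_{L^2(Q)}\le4(1+HT)^2\eps+C_\eps\|\chi\psi\|^2_{L^2(Q)} .
\]
Choosing $\eps$ small proves \eqref{eq:obs}.
\end{proof}

\subsection{Benjamin-Bona-Mahony and bounded coefficients}

In this subsection, constants do not depend on $d,a,c$ or $\psi$. Since $R\ge1$, they can be absorbed into $e^{CR}$. We begin with a three-ball inequality.

\begin{proposition}\label{pr:3ball}
Let $p\in\Om$ and $0<r_1<r_2<r_3$, and write $\Om_r=\Om\cap B(p,r)$. Assume that
\begin{equation}\label{eq:star}
(x-p)\cdot\nu(x)\ge0\qquad\forall x\in\partial\Om\cap B(p,r_3).
\end{equation}
There are $C>0$ and $\mu\in(0,1)$ such that, for every normalized solution of \eqref{eq:adj}, every compact interval $J\subset[0,T]$ and every $t_0\in J$,
\[
\sup_{t\in J}\|\psi(t)\|_{L^2(\Om_{r_2})}\le e^{CR}\mathcal E^\mu,\qquad
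\mathcal E:=\|\psi(t_0)\|_{L^2(\Om_{r_3})}+\sup_{t\in J}\|\psi(t)\|_{L^2(\Om_{r_1})}.
\]
\end{proposition}

\begin{proof}
Let $\eta(x)=b(|x-p|^2)$, where $b$ is smooth, $b'<0$ on $[0,r_3^2)$ and $b=0$ on $[r_3^2,\infty)$. Fix $r'\in(r_2,r_3)$ and put
\[
\om=\{x\in\Ob:|x-p|<r_1\ \mbox{ or }\ |x-p|>r'\}.
\]
By \eqref{eq:star}, conditions \eqref{eq:eta} hold. Let $\phi_0>\phi_2>\phi_*$ be the values of the radial function $\phi=e^{\lambda\eta}$ at the radii $0$, $r_2$ and $r'$, and let $\delta=\phi_2-\phi_*$.

Integrating \eqref{eq:adj} in time, we see that $u=\psi(t)-\psi(t_0)$ satisfies, for all $w\in\cD$,
\[
(u,Lw)=\sum_{i,j}\Big(\int_{t_0}^td_{ij}\psi\,ds,\partial_{ij}w\Big)+\sum_i\Big(\int_{t_0}^ta_i\psi\,ds,\partial_iw\Big)+\Big(\int_{t_0}^tc\psi\,ds,w\Big).
\]
For $t\in J$, both $\|e^{\tau\phi}\psi(t_0)\|$ and $\|e^{\tau\phi}\psi(t)\|_{L^2(\om)}$ are at most $e^{\tau\phi_0}\mathcal E+e^{\tau\phi_*}$. Lemma \ref{lem:C2} therefore gives, for $\tau\ge\tau_0$ and $t\in J$,
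\[
\|e^{\tau\phi}\psi(t)\|\le C\big(e^{\tau\phi_0}\mathcal E+e^{\tau\phi_*}\big)+\beta\,\Big|\int_{t_0}^t\|e^{\tau\phi}\psi(s)\|\,ds\Big|,
\]
where $\beta=C(\tau^{1/2}\|d\|_\infty+\|a\|_\infty+\|c\|_\infty)$. The essential point is that $\beta$ grows more slowly than $\tau$. By Young's inequality, $\beta T\le\delta\tau/2+CR$.

We apply Gronwall's lemma on each side of $t_0$ and use that $\phi\ge\phi_2$ on $\Om_{r_2}$. With $\kappa=\phi_0-\phi_2+\delta/2$, we obtain
\[
\sup_{t\in J}\|\psi(t)\|_{L^2(\Om_{r_2})}\le e^{CR}\big(e^{\kappa\tau}\mathcal E+e^{-\delta\tau/2}\big)\qquad\forall\tau\ge\tau_0 .
\]
If $\mathcal E=0$, let $\tau\to\infty$. Otherwise $0<\mathcal E\le2$, and the choice $\tau=\tau_0+(\kappa+\delta/2)^{-1}\log(2/\mathcal E)$ proves the result with $\mu=\delta/(2\kappa+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos2}]
For a Borel set $S\subset\Qb$, let $S_t=\{x\in\Om:(x,t)\in S\}$. We say that $S$ is \emph{observed} if there are a compact set $\cK\subset\cO$, $C>0$ and $\mu\in(0,1]$ such that
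\[
\sup_{t\in[0,T]}\|\psi(t)\|_{L^2(S_t)}\le e^{CR}\|\psi\|_{L^2(\cK)}^\mu
\]
for all bounded coefficients and all normalized solutions. Since $\|\psi\|_{L^2(\cK)}\le\sqrt T$, one may always decrease $\mu$ at the price of increasing $C$. So finite unions of observed sets are observed, as are their Borel subsets. Let $\cV$ be the union of all observed open subsets of $\Qb$. Every compact subset of $\cV$ is then observed.

\begin{claim}\label{cl:OV}
$\cO\subset\cV$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:OV}]
Each point of $\cO$ has a compact neighborhood $F\times J\subset\cO$, with $J$ an interval. By \eqref{eq:group},
\[
\sup_{t\in J}\|\psi(t)\|^2_{L^2(F)}\le\frac1{|J|}\|\psi\|^2_{L^2(F\times J)}+2\int_J\|\psi\|_{L^2(F)}\|\psi_t\|\,dt\le CR\|\psi\|_{L^2(F\times J)}.
\]
Hence $F\times J$ is observed.
\end{proof}

\begin{claim}\label{cl:cross}
Let $U\times I$ be a box and $(x_0,t_0)\in U\times I$. If $U\times\{t_0\}$ and $\{x_0\}\times I$ are contained in $\cV$, so is $U\times I$.
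\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cross}]
Fix a compact interval $J$ with $t_0\in J\subset I$. Let $Z$ be the set of $x\in U$ having an open neighborhood $V\subset\Ob$ such that $V\times J$ is observed. The set $Z$ is open. It contains $x_0$, because the compact set $\{x_0\}\times J$ lies in the open set $\cV$. Since $J$ is arbitrary, it is enough to show that $Z=U$.

We use the following rule:
\begin{equation}\label{eq:rule}
\begin{gathered}
\mbox{if $p\in Z\cap\Om$, $\ \Ob\cap\overline B(p,3r)\subset U$, and \eqref{eq:star} holds with $r_3=3r$,}\\
\mbox{then $\Ob\cap B(p,2r)\subset Z$.}
\end{gathered}
\end{equation}
Indeed, $B(p,r_1)\times J$ is observed for some small $r_1<2r$. The set $(\Ob\cap\overline B(p,3r))\times\{t_0\}$ is observed too, being compact in $\cV$. Proposition \ref{pr:3ball} with $r_2=2r$ then shows that $(\Ob\cap B(p,2r))\times J$ is observed.

Let $x\in U\cap\Om$ belong to the closure of $Z$. Choose $r$ with $\overline B(x,4r)\subset U\cap\Om$, and $p\in Z\cap B(x,r)$. Condition \eqref{eq:star} is void, so \eqref{eq:rule} gives $x\in Z$. Thus $Z\cap\Om$ is nonempty, open and closed in $U\cap\Om$. The latter set is connected, because $U$ is connected and $\partial\Om$ is smooth. Hence $U\cap\Om\subset Z$.

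Now let $x\in U\cap\partial\Om$ and $p=x-r\nu(x)$. For small $r$ we have $p\in U\cap\Om\subset Z$ and $\Ob\cap\overline B(p,3r)\subset U$. For $x'\in\partial\Om\cap B(p,3r)$,
\[
(x'-p)\cdot\nu(x')=(x'-x)\cdot\nu(x')+r\,\nu(x)\cdot\nu(x')=r+O(r^2)>0 .
\]
So \eqref{eq:rule} applies again, and $x\in Z$.
\end{proof}

\begin{claim}\label{cl:box}
Every connected component of $\cV$ is a box.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:box}]
If two boxes $U_1\times I_1$ and $U_2\times I_2$ contained in $\cV$ meet at $(x_0,t_0)$, then Claim \ref{cl:cross} shows that the box $(U_1\cup U_2)\times(I_1\cup I_2)$ is contained in $\cV$. Two points $(x,t)$ and $(x',t')$ of a component $\mathcal C$ of $\cV$ are joined by a finite chain of overlapping boxes in $\mathcal C$. Merging these one after another, we get a single box in $\mathcal C$ that contains both points, and so $(x,t')\in\mathcal C$. Therefore $\mathcal C$ is the product of its two projections, which are open and connected.
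\end{proof}

By Claims \ref{cl:OV} and \ref{cl:box}, the components of $\cV$ are pairwise disjoint boxes covering $\cO$. By Assumption \ref{as:L}, one of them has base $\Ob$. Consequently $\Ob\times\{t_*\}$ is observed for some $t_*$. Together with \eqref{eq:low}, this gives a compact set $\cK\subset\cO$ and constants $C,\mu$ such that
\[
e^{-CR}\le\|\psi(t_*)\|\le e^{CR}\|\psi\|^\mu_{L^2(\cK)}
\]
for all coefficients and all normalized solutions. If $|\chi|\ge1$ on $\cK$, then \eqref{eq:obs} holds with $C_{\rm obs}=e^{2CR/\mu}$. The free solution that equals $y_1$ at time $T$ has initial $H^2$ norm at most $e^{CR}\|y_1\|_{H^2}$, and the estimate on $v$ follows.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Part (a) combines Theorems \ref{th:neg1} and \ref{th:pos1}.

For (b), polynomial vector fields are dense in $C^1(\Qb)^N$, and Theorem \ref{th:pos1} applies to them. Openness holds because the operator $\psi(0)\mapsto\chi\psi$ depends continuously, in norm, on the coefficients in $L^\infty(Q)$, so that \eqref{eq:obs} is stable.

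In (c), one direction is Theorem \ref{th:pos1}. For the other, take $\cO$ as in \eqref{eq:example} with $\om_1\cup\om_2=\Ob$. Choose compact sets $F_i\subset\om_i$ with $F_1\cup F_2=\Ob$, and let
\[
\cK=\big(F_1\times[0,T/3]\big)\cup\big(F_2\times[2T/3,T]\big),\qquad\chi=1_\cK .
\]
Then $\Theta\ge T/3$, and yet Theorem \ref{th:neg2} applies.

In (d), (i) implies (ii) by Theorem \ref{th:pos2}, with $\chi$ a cut-off function equal to $1$ on $\cK$. Clearly (ii) implies (iii). Finally, (iii) implies (i) by Theorem \ref{th:neg2} with $\cK=\supp\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flow}]
The set $\cO$ is open, by continuity of the flow. Under (H2), the bases of finitely many boxes contained in $\cO$ cover $\Ob$. So Assumption \ref{as:S} holds and Theorem \ref{th:pos1} applies.

Assume (H1) as well, and cover $\cO$ by pairwise disjoint boxes. The graph of $\Gamma$ is connected, so it lies in one of them, which must have the form $U\times[0,T]$. The bases of all the other boxes are then disjoint from $U$, and by (H2) they cover $\Ob\setminus U$. Hence $U$ is both open and closed in $\Ob$, and $U=\Ob$. So Assumption \ref{as:L} holds and Theorem \ref{th:pos2} applies.
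\end{proof}

\appendix

\section{Carleman inequality with a fixed weight}

We prove Lemma \ref{lem:C1}. By density we may assume that $u$ is smooth. With $w=e^{\tau\phi}u$, we have $e^{\tau\phi}\Delta u=P_1w+P_2w$, where
\[
P_1w=\Delta w+\tau^2|\nabla\phi|^2w,\qquad P_2w=-2\tau\nabla\phi\cdot\nabla w-\tau(\Delta\phi)w .
\]
Let $\phi''$ be the Hessian of $\phi$. Since $w=0$ on $\partial\Om$, integration by parts yields
\begin{align*}
2(P_1w,P_2w)={}&4\tau\int_\Om\phi''(\nabla w,\nabla w)+4\tau^3\int_\Om\phi''(\nabla\phi,\nabla\phi)\,w^2\\
&-\tau\int_\Om(\Delta^2\phi)\,w^2-2\tau\int_{\partial\Om}\partial_\nu\phi\,|\partial_\nu w|^2 .
\end{align*}
The last term is nonnegative by \eqref{eq:eta}. Let $C_0$ bound the operator norm of $\eta''$, and put $\varrho=C_0\lambda\phi$. Then
\[
\phi''(\xi,\xi)\ge\lambda^2\phi\,(\nabla\eta\cdot\xi)^2-\varrho|\xi|^2\qquad\forall\xi\in\R^N,
\]
and
\[
\int_\Om\varrho|\nabla w|^2=-(\varrho w,P_1w)+\tau^2\int_\Om\varrho|\nabla\phi|^2w^2+\frac12\int_\Om(\Delta\varrho)\,w^2 .
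\]
Using $4\tau(\varrho w,P_1w)\ge-\|P_1w\|^2-4\tau^2\|\varrho w\|^2$, we obtain for $\tau\ge1$
\[
\|e^{\tau\phi}\Delta u\|^2\ge\|P_1w\|^2+2(P_1w,P_2w)\ge4\tau^3\int_\Om\lambda\phi\,\big(\lambda|\nabla\eta|^2-2C_0\big)|\nabla\phi|^2w^2-C_\lambda\tau^2\|w\|^2 .
\]
Fix $\lambda$ such that $\lambda|\nabla\eta|^2\ge2C_0+1$ on the compact set $\Ob\setminus\om$. Then
\[
\tau^3\|w\|^2\le C\big(\|e^{\tau\phi}\Delta u\|^2+\tau^3\|w\|^2_{L^2(\om)}+\tau^2\|w\|^2\big).
\]
Since $\|e^{\tau\phi}\Delta u\|\le\|e^{\tau\phi}Lu\|+\|w\|$, the lemma follows for $\tau$ large. \qed

\section{Carleman inequality for very weak solutions}

We prove Lemma \ref{lem:C2}. Put $\ell=\|e^{\tau\phi}u\|$ and $g=e^{2\tau\phi}u$. By Lemma \ref{lem:C1}, for every $\varphi\in\cD$,
\[
|(g,\varphi)|\le\ell\,\|e^{\tau\phi}\varphi\|\le C\ell\,\big(\tau^{-3}\|e^{\tau\phi}L\varphi\|^2+\|e^{\tau\phi}\varphi\|^2_{L^2(\om)}\big)^{1/2}.
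\]
The Hahn-Banach and Riesz theorems provide $w,k\in L^2(\Om)$, with $k=0$ outside $\om$, such that
\[
(g,\varphi)=(w,L\varphi)+(k,\varphi)\quad\forall\varphi\in\cD,\qquad\|e^{-\tau\phi}w\|\le C\tau^{-3/2}\ell,\qquad\|e^{-\tau\phi}k\|\le C\ell .
\]
The identity says that $w=L^{-1}(g-k)$. Hence $w\in\cD$ and $\|e^{-\tau\phi}\Delta w\|\le C\ell$.

The function $\tilde w=e^{-\tau\phi}w\in\cD$ satisfies
\[
\Delta\tilde w=e^{-\tau\phi}\Delta w-2\tau\nabla\phi\cdot\nabla\tilde w-\big(\tau^2|\nabla\phi|^2+\tau\Delta\phi\big)\tilde w,\qquad\|\nabla\tilde w\|^2\le\|\tilde w\|\,\|\Delta\tilde w\| .
\]
By Young's inequality, $\|\Delta\tilde w\|\le C(\ell+\tau^2\|\tilde w\|)\le C\tau^{1/2}\ell$. It follows that $\|\nabla\tilde w\|\le C\tau^{-1/2}\ell$ and, by elliptic regularity, $\|\tilde w\|_{H^2}\le C\tau^{1/2}\ell$. Returning to $w$, we get
\[
\|e^{-\tau\phi}\partial^\alpha w\|\le C\tau^{|\alpha|-3/2}\ell,\qquad|\alpha|\le2 .
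\]
Finally,
\[
\ell^2=(u,g)=(u,Lw)+(u,k)=\sum_{|\alpha|\le2}(F_\alpha,\partial^\alpha w)+(u,k)
\le C\ell\Big(\sum_{|\alpha|\le2}\tau^{|\alpha|-3/2}\|e^{\tau\phi}F_\alpha\|+\|e^{\tau\phi}u\|_{L^2(\om)}\Big),
\]
which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, \emph{Global uniqueness of a class of multidimensional inverse problems}, Soviet Math. Dokl. 24 (1981), 244--247.

\bibitem{CGN} R. de A. Capistrano-Filho, V. H. Gonzalez Martinez and A. C. do Nascimento, \emph{Unique continuation for the periodic Benjamin-Bona-Mahony equation}, arXiv:2609.36204.

\bibitem{CSRZ} F. W. Chaves-Silva, L. Rosier and E. Zuazua, \emph{Null controllability of a system of viscoelasticity with a moving control}, J. Math. Pures Appl. 101 (2014), 198--222.

\bibitem{CS} F. W. Chaves-Silva and D. A. Souza, \emph{On the controllability of some equations of Sobolev-Galpern type}, arXiv:1807.04695.

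\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{IP} O. Yu. Imanuvilov and J.-P. Puel, \emph{Global Carleman estimates for weak solutions of elliptic nonhomogeneous Dirichlet problems}, Int. Math. Res. Not. 2003, no. 16, 883--913.

\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem{Micu} S. Micu, \emph{On the controllability of the linearized Benjamin-Bona-Mahony equation}, SIAM J. Control Optim. 39 (2001), 1677--1696.

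\bibitem{Plis} A. Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. 14 (1961), 599--617.

\bibitem{RZ} L. Rosier and B.-Y. Zhang, \emph{Unique continuation property and control for the Benjamin-Bona-Mahony equation on a periodic domain}, J. Differential Equations 254 (2013), 141--178.

\bibitem{Sim} Y. Simpore, \emph{An abstract observability criterion via translation hulls, with applications to transport systems}, arXiv:2611.20120.

\bibitem{TGY} Q. Tao, H. Gao and Z. Yao, \emph{Null controllability of a pseudo-parabolic equation with moving control}, J. Math. Anal. Appl. 418 (2014), 998--1005.

\bibitem{WZZ} G. Wang, Y. Zhang and E. Zuazua, \emph{Observability for heat equations with time-dependent analytic memory}, arXiv:2101.10615.

\bibitem{Yam} M. Yamamoto, \emph{One unique continuation for a linearized Benjamin-Bona-Mahony equation}, J. Inverse Ill-Posed Probl. 11 (2003), 537--543.

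\bibitem{ZZ} X. Zhang and E. Zuazua, \emph{Unique continuation for the linearized Benjamin-Bona-Mahony equation with space-dependent potential}, Math. Ann. (2003), doi:10.1007/s00208-002-0391-8.

\end{thebibliography}

\end{document}
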